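\documentclass[12pt,reqno]{amsart}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\fdd}{\xrightarrow{f.d.d.}}

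\begin{document}
\title[Limit theorems for discrete rough integrals]
{A short proof of the limit theorems for discrete rough integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the transfer principle of Liu and
Tindel for random sums weighted by a controlled path, and of their weighted
Breuer-Major theorem. The central, critical and non-central regimes are
treated together. The limit is identified by a uniqueness argument for Chen's
relation, and the Gaussian moment computations are replaced by a single
variance bound. As a complement, we show that the weighted Breuer-Major
theorem requires no regularity of the function beyond square integrability.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Let $\cd_n=\{t_k=k/n;\ 0\le k\le n\}$ be the uniform grid of $[0,1]$, and
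attach a random vector $h^n_{t_kt_{k+1}}$ to each of its steps. Given a weight
process $y$, we form the sums
\begin{equation}\label{e.J}
h^n_{st}=\sum_{s\le t_k<t}h^n_{t_kt_{k+1}}
\qquad\text{and}\qquad
\cj_s^t(y;h^n)=\sum_{s\le t_k<t}y_{t_k}\otimes h^n_{t_kt_{k+1}} .
\end{equation}
A central limit theorem for the first sum does not determine the behavior of
the second. For weighted Hermite variations of a fractional Brownian motion
(fBm), the limit may be a Wiener integral, a Lebesgue integral involving a
derivative of the weight, or the sum of the two; see \cite{Nourdin,NN,NNT,NR}.
Weights in the Young regime are treated in \cite{CNP}.

Liu and Tindel \cite{LT} explained this trichotomy by a transfer principle.
Suppose that $\by=(y^{(0)},\dots,y^{(\ell-1)})$, with $y^{(0)}=y$, is
controlled by a rough path $x=(1,x^1,\dots,x^{\ell-1})$ with exponent $\nu$
(see Definition \ref{d.control}). Then the limit of $\cj(y;h^n)$ can be read
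off from the monomial sums
\begin{equation}\label{e.Z}
Z^{n,i}_{st}=\sum_{s\le t_k<t}x^i_{\bar s t_k}\otimes h^n_{t_kt_{k+1}},
\qquad 0\le i<\ell,\qquad\text{where }\ \bar s=\frac{\lceil ns\rceil}{n}.
\end{equation}
From this principle they derived a weighted Breuer-Major theorem. Their method
has since been applied to power variations \cite{LW} and to compensated sums
\cite{Liu}, and related sums are studied by Wiener chaos techniques in
\cite{AN}. We know of no proof of the two results, in their full generality,
other than the original one. Our purpose is to give a simpler one.

Denote by $\cp_m(a,b)$ the partition of $[a,b]$ into $2^m$ equal intervals.
The following assumption covers the three regimes.

\begin{hyp}\label{hyp}
There are constants $K$ and $\alpha>0$ with $\alpha+\ell\nu>1$, constant
tensors $\varrho_0,\dots,\varrho_{\ell-1}$, and a Brownian motion $W$ with an
arbitrary (possibly zero) covariance matrix, such that:

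\noindent{\rm(H1)} For all $n$, all $s<t$ in $\cd_n$ and $0\le i<\ell$, we
have $|Z^{n,i}_{st}|_{L_2}\le K(t-s)^{\alpha+i\nu}$.

\noindent{\rm(H2)} We have $(x,\by,h^n)\fdd(x,\by,\omega^0)$, where
$\omega^0_{st}=\delta W_{st}+(t-s)\varrho_0$ and $W$ is independent of
$(x,\by)$.

\noindent{\rm(H3)} For $1\le i<\ell$, $0\le a<b\le1$ and $\varepsilon>0$, we
have
\[
\lim_{m\to\infty}\limsup_{n\to\infty}
P\Big(\Big|\sum_{[s,t]\in\cp_m(a,b)}Z^{n,i}_{st}-(b-a)\varrho_i\Big|
>\varepsilon\Big)=0 .
\]
\end{hyp}

When $\by$ is a functional of $x$, it can be omitted from (H2); see Lemma
\ref{l.stable}. The transfer principle reads as follows.

\begin{theorem}\label{t.main}
Let $\by$ be controlled by $x$ with exponent $\nu$, and assume Hypothesis
\ref{hyp}. Then $(x,\by,\cj(y;h^n))\fdd(x,\by,v)$, where
\begin{equation}\label{e.v}
v_{st}=\int_s^t y_u\otimes dW_u
+\sum_{i=0}^{\ell-1}\int_s^t y^{(i)}_u\varrho_i\,du .
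\end{equation}
If $W=0$, then $\cj_s^t(y;h^n)\to v_{st}$ in probability.
\end{theorem}

Theorems 1.2, 1.3 and 1.4 of \cite{LT} are cases in which at most one
$\varrho_i$ is nonzero; see Section \ref{s.cases}. (We follow the numbering of
the 2017 arXiv version of \cite{LT}.)

For the second result, let $x$ be a one-dimensional fBm with Hurst parameter
$\nu$, lifted by $x^i_{st}=(\delta x_{st})^i/i!$. The variables
$X_k=n^\nu\delta x_{t_kt_{k+1}}$ are standard Gaussian, with correlation
function $\rho(k)=\frac12(|k+1|^{2\nu}+|k-1|^{2\nu}-2|k|^{2\nu})$. Let
$\gamma$ be the standard Gaussian measure and $H_q$ the monic Hermite
polynomials. For a function $f=\sum_{q\ge d}a_qH_q\in L_2(\gamma)$ of Hermite
rank $d\ge1$, we set
\begin{equation}\label{e.hn}
\alpha=\max\Big(\frac12,\,1-d\nu\Big),\qquad
h^n_{t_kt_{k+1}}=n^{-\alpha}f(X_k),\qquad
\sigma^2=\sum_{q\ge d}a_q^2\,q!\sum_{k\in\ZZ}\rho(k)^q .
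\end{equation}
Let $\ell$ be the least integer with $\alpha+\ell\nu>1$. Thus
$\ell=\lfloor\frac1{2\nu}\rfloor+1\le d$ if $d>\frac1{2\nu}$, and $\ell=d+1$
otherwise.

\begin{theorem}\label{t.BM}
Let $\nu<\frac12$, and let $\by$ be controlled by $x$ with exponent $\nu$, or
more generally with an exponent $\nu'\le\nu$ such that $\alpha+\ell\nu'>1$.
Assume that
\begin{equation}\label{e.reg}
\sum_{q\ge d}a_q^2\,q!\,q^{\ell-1}<\infty ,
\end{equation}
and let $B$ be a standard Brownian motion independent of $(x,\by)$.

\noindent{\rm(i)} If $d>\frac1{2\nu}$, then
$(x,\cj(y;h^n))\fdd(x,\sigma\int y_u\,dB_u)$. This also holds for
$\nu=\frac12$.

\noindent{\rm(ii)} If $d=\frac1{2\nu}$, then
$(x,\cj(y;h^n))\fdd
\big(x,\ \sigma\int y_u\,dB_u+(-\frac12)^da_d\int y^{(d)}_u\,du\big)$.

\noindent{\rm(iii)} If $d<\frac1{2\nu}$, then
$\cj_s^t(y;h^n)\to(-\frac12)^da_d\int_s^t y^{(d)}_u\,du$ in probability.
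\end{theorem}

This is \cite[Theorem 1.6]{LT}, where \eqref{e.reg} is assumed with the larger
power $q^{2(\ell-1)}$. Let us indicate what we keep from earlier work and what
we change.

\noindent(a) We keep the approximation of $\cj(y;h^n)$ by compensated Riemann
sums over large blocks. Proposition \ref{p.approx} is a version of
\cite[Proposition 2.9]{LT}, and we prove it by the dyadic argument familiar
from the sewing lemma \cite{FP,G}.

\noindent(b) In \cite{LT}, the limits of the monomial sums are computed level
by level. Each level needs a new block decomposition and a double limit, and
each regime has its own induction. We pass instead to a subsequential limit of
all levels at once. Chen's relation and (H3) leave only one candidate, because
the lowest level at which two candidates differ is additive. This observation
is borrowed from the uniqueness part of Lyons' extension theorem \cite{Ly}.

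\noindent(c) In \cite[Lemmas 4.5, 4.11 and 4.12]{LT}, second moments are
computed by expanding $H_q(X_k)H_{q'}(X_{k'})$ and integrating by parts
against the weights. This produces many terms, which are estimated case by
case. We multiply $f(X_k)$ by its weight \emph{before} squaring, in the spirit
of the Skorohod integral decompositions of \cite{NN}. Up to degree $d$, every
nonconstant term then retains a factor $X_k$ in its kernel, and the
summability of $\rho$ bounds the variance (Lemma \ref{l.var}). The drift comes
from a first moment, and no asymptotics of weighted second moments are needed.

Section \ref{s.rough} contains the approximation step. Theorem \ref{t.main} is
proved in Section \ref{s.limit} and Theorem \ref{t.BM} in Section \ref{s.BM}.
Section \ref{s.L2}, which is not used in these proofs, shows that
\eqref{e.reg} can be dropped altogether. This last fact appears to be new.

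\smallskip
\noindent{\bf Notations:} We write $\delta g_{st}=g_t-g_s$, and
$|\cdot|_{L_p}$ for the norm of $L_p(\Omega)$. The symbol $\fdd$ denotes
convergence of finite dimensional distributions as $n\to\infty$. Integrals
against $W$ or $B$ are Wiener integrals conditionally on $(x,\by)$. Constants
$K$ may vary, but never depend on $n$, $m$ or the time variables.

\section{Discrete rough paths}\label{s.rough}

In this section we fix the algebraic setting, and compare $\cj(y;h^n)$ with
sums whose number of terms does not depend on $n$.

\subsection{Definitions and Chen's relation}
Let $E,\cv,\cv'$ be finite dimensional spaces. The increments $h^n$ take their
values in $\cv'$.

\begin{Def}
By a rough path we mean a family of continuous processes
$x^i_{st}\in E^{\otimes i}$, indexed by $0\le s\le t\le1$ and $0\le i<\ell$,
such that $x^0=1$, $x^i_{ss}=0$ for $i\ge1$, and
\begin{equation}\label{e.chen}
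x^i_{su}=\sum_{l=0}^i x^{i-l}_{st}\otimes x^l_{tu},\qquad s\le t\le u .
\end{equation}
\end{Def}

The moment bounds imposed on $x$ in \cite{LT} will not be needed. Below,
linear maps on tensors act on the leftmost factors, so that
$(w\xi)\eta=w(\xi\otimes\eta)$.

\begin{Def}\label{d.control}
Let $y^{(i)}$, $0\le i<\ell$, be continuous processes with values in
$\cl(E^{\otimes i},\cv)$, and set
\[
r^{(l)}_{st}=y^{(l)}_t-\sum_{i=l}^{\ell-1}y^{(i)}_sx^{i-l}_{st}.
\]
We say that $\by$ is controlled by $x$ with exponent $\nu>0$ if there is a
finite random variable $G\ge1$ such that
$|G^{-1}r^{(l)}_{st}|_{L_2}\le(t-s)^{(\ell-l)\nu}$ for all $s\le t$ and
$0\le l<\ell$.
\end{Def}

This includes both notions used in \cite{LT}, namely control in $L_2$ (take
$G$ constant) and almost sure control. We do not require $y_0=0$.

Observe that $Z^{n,0}=h^n$ and $Z^{n,i}_{st}=Z^{n,i}_{\bar s\bar t}$.
Moreover, inserting \eqref{e.chen} into \eqref{e.Z} gives
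\begin{equation}\label{e.chenZ}
Z^{n,i}_{su}=Z^{n,i}_{st}
+\sum_{l=0}^i x^{i-l}_{\bar s\bar t}\otimes Z^{n,l}_{tu},
\qquad s\le t\le u .
\end{equation}

\subsection{Discrete rough integrals}
For $0\le a<b\le 1$, we introduce the compensated Riemann sums
\[
S^n_m(a,b)=\sum_{[s,t]\in\cp_m(a,b)}\ \sum_{i=0}^{\ell-1}
y^{(i)}_{\bar s}Z^{n,i}_{st}.
\]

\begin{prop}\label{p.approx}
Let $\by$ be controlled by $x$ with exponent $\nu$, and assume {\rm(H1)} with
$\alpha+\ell\nu>1$. Then $S^n_m(a,b)-\cj_a^b(y;h^n)\to0$ in probability as
$m\to\infty$, uniformly in $n$.
\end{prop}

\begin{proof}
We drop $(a,b)$ from the notation. If $2^m\ge n$, an interval $[s,t)$ of
$\cp_m$ contains no grid point, except possibly $\bar s$. Hence
$S^n_m=\cj_a^b(y;h^n)$.

Suppose that $2^m<n$, and let $t$ denote the midpoint of $[s,u]\in\cp_m$. By
\eqref{e.chenZ},
\begin{equation}\label{e.step}
S^n_{m+1}-S^n_m
=\sum_{[s,u]\in\cp_m}\sum_{i=0}^{\ell-1}
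\Big(y^{(i)}_{\bar t}Z^{n,i}_{tu}
-y^{(i)}_{\bar s}\big(Z^{n,i}_{su}-Z^{n,i}_{st}\big)\Big)
=\sum_{[s,u]\in\cp_m}\sum_{l=0}^{\ell-1}r^{(l)}_{\bar s\bar t}Z^{n,l}_{tu}.
\end{equation}
Both $\bar t-\bar s$ and $\bar u-\bar t$ are at most $2^{1-m}$. The
Cauchy-Schwarz inequality and (H1) thus yield
$|G^{-1}(S^n_{m+1}-S^n_m)|_{L_1}\le K2^m2^{-m(\alpha+\ell\nu)}$. Summing this
geometric series, we get for all $m$ and $n$
\[
\big|G^{-1}\big(\cj_a^b(y;h^n)-S^n_m\big)\big|_{L_1}
\le K2^{-m(\alpha+\ell\nu-1)} .
\]
The claim follows, since $G$ is finite and does not depend on $n$.
\end{proof}

\section{Limit theorems}\label{s.limit}

We now prove Theorem \ref{t.main}, and then specialize it to the three
situations of \cite{LT}.

\subsection{General limit theorem}
Our candidate for the limit of $Z^{n,i}$ is
\[
\omega^i_{st}=\int_s^t x^i_{su}\otimes dW_u
+\sum_{l=0}^i\int_s^t x^{i-l}_{su}\otimes\varrho_l\,du .
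\]
We need two of its properties. First, applying \eqref{e.chen} to the
integrands gives
\begin{equation}\label{e.chenw}
\omega^i_{su}=\omega^i_{st}+\sum_{l=0}^i x^{i-l}_{st}\otimes\omega^l_{tu},
\qquad s\le t\le u .
\end{equation}
Second, let $w$ be either $y^{(i)}$ or the identity map of $E^{\otimes i}$,
and let $[u]$ be the left endpoint of the interval of $\cp_m(a,b)$ containing
$u$. As $m\to\infty$, we have in probability
\begin{align}
\sum_{[s,t]\in\cp_m(a,b)}w_s\,\omega^i_{st}
&=\int_a^b w_{[u]}x^i_{[u]u}\otimes dW_u
+\sum_{l=0}^i\int_a^b w_{[u]}\big(x^{i-l}_{[u]u}\otimes\varrho_l\big)\,du
\notag\\
&\longrightarrow\ \mathbf 1_{\{i=0\}}\int_a^b w_u\otimes dW_u
+\int_a^b w_u\varrho_i\,du . \label{e.riemann}
\end{align}
Indeed, by continuity, $w_{[u]}\to w_u$ and $x^j_{[u]u}\to0$ for $j\ge1$,
uniformly in $u$. For the Wiener integral we then use the isometry
conditionally on $(x,\by)$.

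We regard $\Theta=(x,\by)$ as a random element of a separable Banach space
$\cc$ of continuous functions. Let $T\subset[0,1]$ be a countable set which
contains $0$ and $1$ and is closed under taking midpoints. Any finite subset
of $[0,1]$ lies in such a set. Restricted to times in $T$, the families
$Z^n=(Z^{n,i}_{st})$ and $\omega=(\omega^i_{st})$ are random elements of
$\RR^\NN$, equipped with the product topology.

\begin{lemma}\label{l.ident}
Under Hypothesis \ref{hyp}, $(\Theta,Z^n)$ converges in law to
$(\Theta,\omega)$ in $\cc\times\RR^\NN$.
\end{lemma}

\begin{proof}
By (H1), each coordinate of $Z^n$ is tight. Hence so is $(\Theta,Z^n)$. Let
$(\Theta,Z)$ be a subsequential limit in law. By (H2), we have
$Z^0_{st}=\delta W_{st}+(t-s)\varrho_0$, where $W$ extends from the dense set
$T$ to a Brownian motion independent of $\Theta$. We build $\omega$ from this
pair $(\Theta,W)$. It suffices to prove that $D=Z-\omega$ vanishes, and we
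know that $D^0=0$.

Since $x_{\bar s\bar t}\to x_{st}$, relation \eqref{e.chenZ} passes to the
limit. Thus $Z$ satisfies \eqref{e.chenw} on $T$, and so does $D$. Let $i\ge1$
and suppose that $D^l=0$ for all $l<i$. Then \eqref{e.chenw} reduces to
$D^i_{su}=D^i_{st}+D^i_{tu}$. Therefore, for $a<b$ in $T$ and every $m$,
\[
D^i_{ab}=\sum_{[s,t]\in\cp_m(a,b)}Z^i_{st}
-\sum_{[s,t]\in\cp_m(a,b)}\omega^i_{st}.
\]
Both sums tend to $(b-a)\varrho_i$ in probability: the first by (H3) and the
portmanteau theorem, the second by \eqref{e.riemann}. Hence $D^i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix finitely many intervals $[a,b]$, and choose $T$ containing their
endpoints. Since $y^{(i)}_{\bar s}\to y^{(i)}_s$, Lemma \ref{l.ident} and then
\eqref{e.riemann} give, in law and jointly for these intervals,
\[
\big(\Theta,S^n_m(a,b)\big)\xrightarrow[n\to\infty]{}
\Big(\Theta,\sum_{[s,t]\in\cp_m(a,b)}\sum_{i=0}^{\ell-1}
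y^{(i)}_s\omega^i_{st}\Big)
\xrightarrow[m\to\infty]{}(\Theta,v_{ab}).
\]
The approximation in Proposition \ref{p.approx} is uniform in $n$, so the two
limits can be interchanged \cite[Theorem 3.2]{Bi}. Thus
$(\Theta,\cj_a^b(y;h^n))\to(\Theta,v_{ab})$ in law, again jointly.

If $W=0$, then $v_{ab}$ is a continuous function of $\Theta$. Hence
$\cj_a^b(y;h^n)-v_{ab}$ tends to $0$ in law, that is, in probability.
\end{proof}

\subsection{Single and double limit theorems}\label{s.cases}
In \cite{LT}, condition (H2) is written without $\by$, the weight being
tacitly a functional of $x$. The following standard fact on stable convergence
links the two formulations.

\begin{lemma}\label{l.stable}
Suppose that $(x,h^n)\fdd(x,\omega^0)$ with $W$ independent of $x$. If $\by$
is $\sigma(x)$-measurable, or if every $h^n$ is, then {\rm(H2)} holds.
\end{lemma}

\begin{proof}
Let $\varphi$ be a bounded continuous function of finitely many coordinates.
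We have $\mE[F\varphi(h^n)]\to\mE[F]\,\mE[\varphi(\omega^0)]$ whenever $F$ is
such a function of $x$. By density in $L_1$, this extends to all integrable
$\sigma(x)$-measurable $F$. If $F$ is a bounded function of $(x,\by)$, then
under either assumption we can replace $F$ by $\mE[F\,|\,x]$ without changing
either side. The joint characteristic functions therefore converge.
\end{proof}

\begin{remark}
Some convention of this kind is necessary when $W\ne0$. Take $\ell=1$,
$\nu>\frac12$, a Brownian motion $B$ independent of $x$,
$h^n_{t_kt_{k+1}}=(-1)^n\delta B_{t_kt_{k+1}}$ and $y_t=tB_1$. Along even and
odd $n$, the sums $\cj_0^1(y;h^n)$ tend to $\pm B_1\int_0^1t\,dB_t$, and these
variables have different means.
\end{remark}

The partition $\cp_m(a,b)$ has $2^m$ intervals of length at most $2^{-m}$, so
it is admissible in \cite[Hypothesis 1.1]{LT}. Condition (H1) is the standing
regularity assumption of that paper. We thus recover its transfer theorems, in
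their vector valued form, by the following choices.

\noindent(1) For \cite[Theorems 1.2 and 3.9]{LT}, $W$ is standard and all the
$\varrho_i$ vanish.

\noindent(2) For \cite[Theorems 1.3 and 3.11]{LT}, $W=0$,
$\varrho_\tau=\varrho$, and the other $\varrho_i$ vanish. There it is assumed
that $Z^{n,i}_{st}\to(t-s)\varrho_i$ in probability for $i\le\tau$. This gives
(H2), and (H3) for $i\le\tau$. For $i>\tau$, (H3) is assumed.

\noindent(3) For \cite[Theorems 1.4 and 3.13]{LT}, $W$ is standard,
$\varrho_\tau=\varrho$, and the other $\varrho_i$ vanish.

Finally, the two successive limits displayed in the proof of Theorem
\ref{t.main} are what is assumed in \cite[Theorem 3.1]{LT}, for a general
$\omega$. That statement therefore follows from Proposition \ref{p.approx} by
the same interchange.

\section{Breuer-Major theorem}\label{s.BM}

From now on $x$ is a fBm with Hurst parameter $\nu\le\frac12$, and we use the
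notation \eqref{e.hn}. After recalling some classical facts, we prove the
variance bound and deduce Theorem \ref{t.BM}.

\subsection{Preliminaries}
By concavity, $\rho(k)\le0$ for $k\ne0$. By telescoping,
\begin{equation}\label{e.c}
c(j):=\sum_{k=1}^j\rho(k)=\tfrac12\big((j+1)^{2\nu}-j^{2\nu}-1\big)
\in\big[-\tfrac12,0\big],\qquad j\ge0 .
\end{equation}
Hence $\sum_{k\in\ZZ}|\rho(k)|\le2$. If $\nu<\frac12$, then
$c(j)\to-\frac12$ as $j\to\infty$.

Let $\ch$ be the closed linear span of $\{x_t\}$ in $L_2(\Omega)$, and let
$I_m$ be the multiple Wiener integral on $\ch^{\otimes m}$; see
\cite[Section 1.1]{N}. Integrals of different orders are orthogonal. If
$\tilde\phi$ is the symmetrization of $\phi$, then
\begin{equation}\label{e.iso}
|I_m(\phi)|_{L_2}^2=m!\,|\tilde\phi|^2\le m!\,|\phi|^2 .
\end{equation}
For unit vectors $U,X\in\ch$ and $j\le q$, the product formula states that
\begin{equation}\label{e.prod}
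H_j(U)H_q(X)=\sum_{r=0}^j\binom jr\frac{q!}{(q-r)!}\langle U,X\rangle^r\,
I_{j+q-2r}\big(U^{\otimes(j-r)}\otimes X^{\otimes(q-r)}\big).
\end{equation}
In particular, $\mE[H_j(U)H_q(X)]=\mathbf 1_{\{j=q\}}\,q!\langle U,X\rangle^q$.

As in \cite{LT}, the unweighted limit theorem comes from two classical
results. By the Breuer-Major theorem \cite{BM}, the variable
$F^{n,q}_t=n^{-1/2}\sum_{t_k<t}H_q(X_k)$ is asymptotically normal when
$\sum_k|\rho(k)|^q<\infty$. By the Peccati-Tudor theorem (\cite{PT},
\cite[Theorem 6.2.3]{NP}), a vector of multiple integrals of fixed orders with
convergent covariances is asymptotically normal if each component is.

\begin{lemma}\label{l.clt}
If $d\ge2$ and $\alpha=\frac12$, then $(x,h^n)\fdd(x,\sigma\,\delta B)$, where
$B$ is a standard Brownian motion independent of $x$.
\end{lemma}

\begin{proof}
By dominated convergence,
$\mE[F^{n,q}_sF^{n,q}_t]\to(s\wedge t)\,q!\sum_k\rho(k)^q$. The processes $x$
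and $F^{n,q}$, $q\ge2$, lie in different chaoses and are thus uncorrelated.
The two theorems above give the claim for polynomial $f$. The general case
follows by truncation, since the terms $q>Q$ contribute at most
$2\sum_{q>Q}a_q^2q!$ to the variance of $h^n_{st}$, for every $n$.
\end{proof}

\subsection{Weighted Breuer-Major theorem}
The next lemma is the only estimate on weighted sums that we need. It makes no
assumption on the correlations between the weights and the noise.

\begin{lemma}\label{l.var}
Let $0\le i\le d$ and suppose that $\sum_qa_q^2q!\,q^i<\infty$. Let $k$ range
over a set of $N$ indices, and let $Y_k\in\ch$ satisfy
$|Y_k|_{L_2}\le\lambda$. Then
\[
\mE[Y_k^if(X_k)]=\mathbf 1_{\{i=d\}}\,d!\,a_d\,\langle Y_k,X_k\rangle^d
\qquad\text{and}\qquad
\Var\Big(\sum_kY_k^if(X_k)\Big)\le K\lambda^{2i}N,
\]
where $Y_k^i$ is the $i$th power of $Y_k$, and $K$ depends only on $i$ and
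$f$.
\end{lemma}

\begin{proof}
Write $Y_k=|Y_k|_{L_2}U_k$ with $U_k$ a unit vector. The monomial $u^i$ equals
$H_i(u)$ plus a combination of the $H_j(u)$, $j<i$. This gives the
expectation. It also reduces the second claim to the bound $\Var(F)\le KN$ for
\[
F=\sum_kb_kH_j(U_k)f(X_k),\qquad j\le i,\quad|b_k|\le1 .
\]
By \eqref{e.prod} we have $F=\sum_{r=0}^j\binom jrF_r$, where
\[
F_r=\sum_{q\ge d}\frac{a_q\,q!}{(q-r)!}\,I_{j+q-2r}(\phi_{q,r}),
\qquad
\phi_{q,r}=\sum_kb_k\langle U_k,X_k\rangle^r\,
U_k^{\otimes(j-r)}\otimes X_k^{\otimes(q-r)} .
\]
Now $r\le j\le d\le q$. So either $r=j=q$ and the corresponding term is a
constant, or $q-r\ge1$ and
\[
|\phi_{q,r}|^2\le\sum_{k,k'}|\rho(k-k')|^{q-r}\le2N .
\]
For fixed $r$, the terms of $F_r$ lie in different chaoses. Hence
\eqref{e.iso} yields
\[
\Var(F_r)\le2N\sum_{q\ge d}a_q^2\,q!\,\frac{q!}{(q-r)!}\,
\frac{(j+q-2r)!}{(q-r)!}
\le2N\sum_{q\ge d}a_q^2\,q!\,q^r(2q)^{j-r}\le KN .
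\]
The termwise expansion is legitimate: the series $F_r$ converge in $L_2$ by
this bound, and the Hermite expansion of $f$ inside $F$ converges in $L_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.BM}]
We verify Hypothesis \ref{hyp} with
$\varrho_i=\mathbf 1_{\{i=d\}}(-\frac12)^da_d$, with $W=\sigma B$ in cases (i)
and (ii), and with $W=0$ in case (iii). Theorem \ref{t.main} then gives the
three assertions. It is enough to check (H1) with the exponent $\nu$, since
$\nu'\le\nu$. Recall that every level $i<\ell$ satisfies $i\le d$, and that
$i=d$ occurs only in cases (ii) and (iii), where $\alpha+d\nu=1$.

\smallskip
\noindent{\it Step 1: Mean and variance.}
Fix $a<b$ and $m\ge0$. For $[s,t]\in\cp_m(a,b)$ and $s\le t_k<t$, set
$Y_k=\delta x_{\bar st_k}$ and $c_k=c(k-n\bar s)$. Then
\[
A^{n,i}_m:=\sum_{[s,t]\in\cp_m(a,b)}Z^{n,i}_{st}
=\frac{n^{-\alpha}}{i!}\sum_{a\le t_k<b}Y_k^if(X_k).
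\]
The last sum has $N=n(\bar b-\bar a)$ terms. Moreover
$|Y_k|_{L_2}\le\lambda:=(2^{-m}(b-a))^\nu$ and
$\langle Y_k,X_k\rangle=n^{-\nu}c_k$. Lemma \ref{l.var} gives
\begin{equation}\label{e.mv}
\mE A^{n,i}_m=\mathbf 1_{\{i=d\}}\frac{a_d}{n}\sum_{a\le t_k<b}c_k^d,
\qquad
\big|A^{n,i}_m-\mE A^{n,i}_m\big|_{L_2}\le Kn^{-\alpha}N^{1/2}\lambda^i .
\end{equation}

\noindent{\it Step 2: Condition {\rm(H1)}.}
Take $m=0$ and $a<b$ in $\cd_n$, so that $A^{n,i}_0=Z^{n,i}_{ab}$. Since
$N^{1/2}\le N^\alpha$, the bound in \eqref{e.mv} is at most
$K(b-a)^{\alpha+i\nu}$. The mean vanishes unless $i=d$, and is then bounded by
$|a_d|(b-a)=|a_d|(b-a)^{\alpha+d\nu}$.

\smallskip
\noindent{\it Step 3: Condition {\rm(H3)}.}
The bound in \eqref{e.mv} is at most $K2^{-mi\nu}$, uniformly in $n$. For
fixed $m$, we have $\mE A^{n,i}_m\to(b-a)\varrho_i$. This is trivial for
$i<d$. For $i=d$, it follows from $c(j)\to-\frac12$ by taking Ces\`aro means
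on each of the $2^m$ blocks.

\smallskip
\noindent{\it Step 4: Condition {\rm(H2)}.}
In case (iii) we have $\alpha>\frac12$, and \eqref{e.mv} with $i=0$ gives
$h^n_{ab}\to0$ in $L_2$. In the other cases $\alpha=\frac12$ and $d\ge2$, and
we apply Lemmas \ref{l.clt} and \ref{l.stable}.
\end{proof}

\subsection{Square integrable functions}\label{s.L2}
Theorems \ref{t.main} and \ref{t.BM} are now proved. We close with a
complement, which covers for instance centered indicator functions. The idea
is to remove from $Y_k$ its component along $X_k$, and to use the following
inequality of von Bahr-Esseen type (cf.\ \cite{BE}). We write
$\gamma(g)=\int g\,d\gamma$.

\begin{lemma}\label{l.Lp}
Let $k$ range over a set of $N$ indices. Let $V_k\in\ch$ be orthogonal to
$X_k$, with $|V_k|_{L_2}\le\lambda$, and let $|b_k|\le1$. For every integer
$i\ge0$, $p\in[1,2]$ and $g\in L_p(\gamma)$, we have
\[
\Big|\sum_kb_kV_k^i\big(g(X_k)-\gamma(g)\big)\Big|_{L_p}
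\le K_i\,\lambda^iN^{1/p}\,|g|_{L_p(\gamma)} .
\]
\end{lemma}

\begin{proof}
For $p=1$, use the triangle inequality and the independence of $V_k$ and
$X_k$. By the Riesz-Thorin theorem, it remains to treat $p=2$. As in Lemma
\ref{l.var}, we may take $\lambda=1$ and replace $V_k^i$ by $H_j(U_k)$, where
$j\le i$ and $U_k$ is a unit vector orthogonal to $X_k$. Then
\[
\xi_{k,q}:=H_j(U_k)H_q(X_k)=I_{j+q}\big(U_k^{\otimes j}\otimes
X_k^{\otimes q}\big).
\]
These variables are orthogonal for different $q$. So it suffices to prove that
$|\sum_kb_k\xi_{k,q}|_{L_2}^2\le K_j\,q!\,N$ for all $q\ge1$.

For $q\le j$, relation \eqref{e.iso} gives the bound $2(2j)!\,N$. Let $q>j$.
By independence, $\mE\xi_{k,q}^2=j!\,q!$. By polarization of the equality in
\eqref{e.iso}, $\mE[\xi_{k,q}\xi_{k',q}]$ is a sum of $(j+q)!$ products of
inner products of unit vectors, and each product contains at least $q-j$
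factors $\rho(k-k')$. Since $\sum_{k\ge1}|\rho(k)|\le\frac12$, we obtain
\[
\Big|\sum_kb_k\xi_{k,q}\Big|_{L_2}^2
\le N\big(j!\,q!+(j+q)!\,2^{j+1-q}\big)\le K_j\,q!\,N. \qedhere
\]
\end{proof}

\begin{theorem}
Theorem \ref{t.BM} holds for every $f\in L_2(\gamma)$ of Hermite rank $d$,
without condition \eqref{e.reg}.
\end{theorem}

\begin{proof}
Choose $p\in(1,2)$ so close to $2$ that $\frac1p<\frac12+\nu$ and
$\theta(\alpha+\ell\nu')>1$, where $\frac1\theta=\frac12+\frac1p$.

\smallskip
\noindent{\it Step 1: Condition {\rm(H1)} is only needed in $L_p$.}
Since $\theta<1$, the map $|\cdot|^\theta$ is subadditive. By H\"older's
inequality, \eqref{e.step} gives
$\mE|G^{-1}(S^n_{m+1}-S^n_m)|^\theta\le K2^m2^{-m\theta(\alpha+\ell\nu')}$.
This is summable, so Proposition \ref{p.approx} remains true. Elsewhere in the
proof of Theorem \ref{t.main}, (H1) served only for tightness.

\smallskip
\noindent{\it Step 2: A substitute for \eqref{e.mv}.}
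Write $Y_k=n^{-\nu}c_kX_k+V_k$. Then $V_k$ is orthogonal to $X_k$,
$|V_k|_{L_2}\le\lambda$, and
\[
Y_k^if(X_k)=\sum_{l=0}^i\binom il n^{-l\nu}c_k^l\,V_k^{i-l}f_l(X_k),
\qquad f_l(u)=u^lf(u).
\]
By H\"older's inequality, $f_l\in L_p(\gamma)$. We have $\gamma(f_l)=0$ for
$l<d$ and $\gamma(f_d)=d!\,a_d$, and $l=d$ forces $i=d$. Hence the formula for
the mean in \eqref{e.mv} still holds, and centering $A^{n,i}_m$ amounts to
centering each $f_l$. We apply Lemma \ref{l.Lp} with exponent $2$ for $l=0$
and exponent $p$ for $l\ge1$:
\[
\big|A^{n,i}_m-\mE A^{n,i}_m\big|_{L_p}
\le Kn^{-\alpha}N^{1/2}\lambda^i
+Kn^{-\alpha}N^{1/p}\sum_{l=1}^in^{-l\nu}\lambda^{i-l}.
\]
Only the second term is new. If $m=0$ and $a,b\in\cd_n$, then
$n^{-\nu}=\lambda N^{-\nu}$, so this term is bounded by a multiple of the
first. For any fixed $m$, it is $O(n^{1/p-\alpha-\nu})$ and tends to $0$.
Steps 2 and 3 of the proof of Theorem \ref{t.BM} thus go through in $L_p$.
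Step 4 did not use \eqref{e.reg}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} Aida, S. and Naganuma, N. (2024). H\"older estimates and weak
convergences of certain weighted sum processes. \textit{arXiv:2408.05255}.

\bibitem{BE} von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th
absolute moment of a sum of random variables, $1\le r\le2$.
\textit{Ann. Math. Statist.} \textbf{36}, 299-303.

\bibitem{Bi} Billingsley, P. (1999). \textit{Convergence of probability
measures. Second edition.} Wiley.

\bibitem{BM} Breuer, P. and Major, P. (1983). Central limit theorems for
nonlinear functionals of Gaussian fields. \textit{J. Multivariate Anal.}
\textbf{13} no. 3, 425-441.

\bibitem{CNP} Corcuera, J. M.; Nualart, D. and Podolskij, M. (2014).
Asymptotics of weighted random sums. \textit{Commun. Appl. Ind. Math.}
\textbf{6} no. 1, e-486.

\bibitem{FP} Feyel, D. and de La Pradelle, A. (2006). Curvilinear integrals
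along enriched paths. \textit{Electron. J. Probab.} \textbf{11}, 860-892.

\bibitem{G} Gubinelli, M. (2004). Controlling rough paths.
\textit{J. Funct. Anal.} \textbf{216} no. 1, 86-140.

\bibitem{Liu} Liu, Y. (2024). Limit theorems for compensated weighted sums and
application to numerical approximations. \textit{arXiv:2401.16338}.

\bibitem{LT} Liu, Y. and Tindel, S. (2020). Discrete rough paths and limit
theorems. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{56}
no. 3, 1730-1774. \textit{arXiv:1707.01783}.

\bibitem{LW} Liu, Y. and Wang, X. (2024). Power variations and limit theorems
for stochastic processes controlled by fractional Brownian motions.
\textit{Electron. J. Probab.} \textbf{29}, article no. 115.

\bibitem{Ly} Lyons, T. (1998). Differential equations driven by rough signals.
\textit{Rev. Mat. Iberoamericana} \textbf{14} no. 2, 215-310.

\bibitem{Nourdin} Nourdin, I. (2008). Asymptotic behavior of weighted
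quadratic and cubic variations of fractional Brownian motion.
\textit{Ann. Probab.} \textbf{36} no. 6, 2159-2175.

\bibitem{NN} Nourdin, I. and Nualart, D. (2010). Central limit theorems for
multiple Skorohod integrals. \textit{J. Theoret. Probab.} \textbf{23} no. 1,
39-64.

\bibitem{NNT} Nourdin, I.; Nualart, D. and Tudor, C. (2010). Central and
non-central limit theorems for weighted power variations of fractional
Brownian motion. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.}
\textbf{46} no. 4, 1055-1079.

\bibitem{NP} Nourdin, I. and Peccati, G. (2012). \textit{Normal approximations
with Malliavin calculus: from Stein's method to universality.} Cambridge
University Press.

\bibitem{NR} Nourdin, I. and R\'eveillac, A. (2009). Asymptotic behavior of
weighted quadratic variations of fractional Brownian motion: the critical case
$H=1/4$. \textit{Ann. Probab.} \textbf{37} no. 6, 2200-2230.

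\bibitem{N} Nualart, D. (2006). \textit{The Malliavin calculus and related
topics. Second edition.} Springer.

\bibitem{PT} Peccati, G. and Tudor, C. (2005). Gaussian limits for
vector-valued multiple stochastic integrals. \textit{S\'eminaire de
Probabilit\'es XXXVIII}, Lecture Notes in Math. \textbf{1857}, 247-262.

\end{thebibliography}
\end{document}
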